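\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HT}{\operatorname{ht}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\coind}{\operatorname{coInd}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\jump}{\operatorname{jump}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\tilde e}
\newcommand{\f}{\tilde f}
\newcommand{\ep}{\varepsilon}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fB}{\mathfrak{B}}
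\newcommand{\bc}{\mathbf{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Irreducible modules over KLR algebras and LS paths]
{Irreducible Modules over Khovanov-Lauda-Rouquier Algebras of
Symmetrizable Type and Lakshmibai-Seshadri Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for every irreducible graded module over a
Khovanov-Lauda-Rouquier algebra $R$ and over its cyclotomic quotients
$R^\lambda$, for an arbitrary symmetrizable Cartan datum and an arbitrary
field. A Lakshmibai-Seshadri path, or a tableau of any type, is described
by a saturated chain in the Bruhat order with a multiplicity at each step.
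We attach a power of a root module to each step, and write down one
intertwiner between the two modules induced from these factors in opposite
orders. Its image is irreducible, and the resulting maps from paths to
irreducible $R^\lambda$-modules and $R$-modules are crystal isomorphisms.
For a tableau, the image is also the head of the module induced from the
columns. Images cannot be replaced by heads in general: in type
$A_1^{(1)}$ there is an irreducible module which is not the head of any
module induced from real irreducible modules.
\end{abstract}

\maketitle

\section*{Introduction}

The Khovanov-Lauda-Rouquier algebra $R$ of a symmetrizable Kac-Moody
algebra $\g$ categorifies $U_q^-(\g)$ \cite{KL1,KL2,Rou}, and its
cyclotomic quotient $R^\lambda$ categorifies the integrable highest weight
module $V(\lambda)$ \cite{KK}. By the work of Lauda and Vazirani
\cite{LV}, the sets $\fB(\infty)$ and $\fB(\lambda)$ of irreducible graded
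modules over these algebras are crystals isomorphic to $B(\infty)$ and
$B(\lambda)$. This describes an irreducible module recursively, with one
head taken for each simple root in its weight. One would like instead to
read the module directly from an element of a combinatorial model of the
crystal.

Kang and Park \cite{KP} did this in type $A_n$. They attached to a
semistandard tableau $T$ an outer product $\nabla_T$ of segment modules,
and proved that $T\mapsto\hd\ind\nabla_T$ is a crystal isomorphism onto
$\fB(\lambda)$. They anticipated an extension to the tableaux of Kashiwara
and Nakashima \cite{KN}. Benkart, Kang, Oh and Park \cite{BKOP} treated the
finite classical types by means of adapted strings. They also have a
formula for all symmetrizable types, but its factors are themselves defined
by Kashiwara operators.

Two other methods are available. Cuspidal modules give all irreducible
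$R$-modules in finite type \cite{KR,HMM,Kato,Mc}. In affine type one needs
imaginary modules as well \cite{Kle,TW}. In general, Tingley and Webster
\cite{TW} reduce the classification to that of semicuspidal modules, which
they leave open beyond affine type. Cellular and sandwich cellular bases
give the irreducible $R^\lambda$-modules in affine types $A$ and $C$
\cite{HM,EM} and in finite type \cite{MT}.

Here we extend the theorem of Kang and Park to all symmetrizable types,
with no condition on the field or on the parameters of $R$. The role of
semistandard tableaux is played by Lakshmibai-Seshadri (LS) paths
\cite{Li1}, and more generally by the path model $\bB(\eta)$ of any path
$\eta$ with dominant directions. An element of $\bB(\eta)$ is given by a
chain $\bc$, consisting of Bruhat covers
$\id=w_0\lessdot\cdots\lessdot w_s$ and the times at which the path is
folded. Each cover gives a real root $\beta_j$, a root module $C_j$ of
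weight $\beta_j$ and an integer $n_j\ge0$. We prove that a single product
$\tau_\bc$ of crossings defines a homomorphism
\begin{align*}
\br_\bc:\ C_1^{\circ n_1}\circ\cdots\circ C_s^{\circ n_s}
&\longrightarrow C_s^{\circ n_s}\circ\cdots\circ C_1^{\circ n_1},\\
u_1\otimes\cdots\otimes u_s&\longmapsto
\tau_\bc(u_s\otimes\cdots\otimes u_1),
\end{align*}
that its image is an irreducible $R^\lambda$-module, and that taking this
image is a crystal isomorphism $\bB(\eta)\to\fB(\lambda)$
(Theorem~\ref{Thm:main}). The same module is the head of a module given by
generators and relations. For tableaux, including those of Kashiwara and
Nakashima and their analogues in exceptional and infinite types, the
isomorphism takes the form $T\mapsto\hd\ind\nabla_T$ with one explicit
factor for each column (Theorem~\ref{Thm:tableaux}). There is a parallel
result for $\fB(\infty)$ (Theorem~\ref{Thm:infty}). The segment modules of
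\cite{KP} are real, that is, their induced squares are irreducible, and one
may ask whether every irreducible module is the head of a module induced
from real ones. This is false (Proposition~\ref{Prop:counter}).

The proof follows a module as its path is shortened, and shows that a
certain restriction of the module stays constant along each straight piece.
We use Kashiwara's similarity of crystals \cite{Kas} to handle
non-integral break points; Kato, Naito and Sagaki \cite{KNS} used it in a
related way for Mirkovi\'c-Vilonen polytopes. The decompositions of
Section~\ref{Sec:root} come from \cite{TW} and from the categories
$\mathcal C_{w,v}$ of Kashiwara, Kim, Oh and Park \cite{KKOP}. The numbers
$n_j$ are familiar in standard monomial theory, as exponents of monomials
and as orders of vanishing along chains of Schubert varieties
\cite{Li3,CFL}.

Sections \ref{Sec:paths} and \ref{Sec:KLR} collect what we need on paths
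and on Khovanov-Lauda-Rouquier algebras. Section~\ref{Sec:root} attaches a
root module to a Bruhat cover. The main theorem is proved in
Section~\ref{Sec:main} and applied to tableaux in
Section~\ref{Sec:tableaux}. Section~\ref{Sec:infty} treats $\fB(\infty)$
and contains the counterexample.

\section{The crystal $B(\lambda)$ and folded paths}\label{Sec:paths}

Let $\g$ be a complex symmetrizable Kac-Moody algebra with Cartan matrix
$(a_{ij})_{i,j\in I}$, weight lattice $P$, linearly independent simple
roots $\alpha_i$, simple coroots $h_i$ and fundamental weights $\varpi_i$.
Put $Q^+=\sum_i\Z_{\ge0}\alpha_i$, and let $P^+\subset P^+_\Q$ be the sets
of dominant integral and dominant rational weights. The Weyl group $W$
carries the Bruhat order, whose covers are written $w\lessdot w'$.

For rational weights $\xi_k$, let $[\xi_1,\ldots,\xi_r]$ be the path which
starts at $0$ and runs through the segments $\xi_1,\ldots,\xi_r$ in turn.
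Paths are parametrized piecewise linearly with rational break points, and
are identified up to reparametrization. Zero segments are allowed. We write
$*$ for concatenation and $m\pi$ for the dilation of $\pi$ by $m$. Given a
path $\pi$ and $i\in I$, put
\begin{equation}\label{Eq:H}
H(t)=\la h_i,\pi(t)\ra,\qquad c=-\min H,\qquad
d=c+(\text{the final value of }H).
\end{equation}
The root operator $\f_i$ \cite{Li2} and the Pitman transform $\cP_i$
\cite{BBO} are given by
\begin{equation}\label{Eq:f}
\begin{aligned}
(\f_i\pi)(t)&=\pi(t)-\min\{1,\ c+\min_{t'\ge t}H(t')\}\,\alpha_i,\\
(\cP_i\pi)(t)&=\pi(t)-\min_{t'\le t}H(t')\,\alpha_i,
\end{aligned}
\end{equation}
except that $\f_i\pi=0$ if $d<1$. One has $m(\f_i\pi)=\f_i^m(m\pi)$, and
$\pi=\f_i^c\cP_i\pi$ whenever $c\in\Z$. We call a path
$[\mu_1,\ldots,\mu_r]$ {\it monotone} if all $\mu_k\in P^+_\Q$.

\begin{Thm}[\cite{Li2,Kas,Jos}]\label{Thm:Littelmann}
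Let $\eta$ be a monotone path ending at $\lambda\in P^+$. The set
$\bB(\eta)$ of paths obtained from $\eta$ by the operators $\f_i$ is a
crystal isomorphic to $B(\lambda)$. The weight of $\pi\in\bB(\eta)$ is its
end point, and $\ep_i(\pi)=c$, $\varphi_i(\pi)=d$,
$\e_i^c\pi=\cP_i\pi$.
\end{Thm}

A {\it folding} of a monotone path $\eta$ is a path
$[y_1\mu_1,\ldots,y_r\mu_r]$, where $\eta=[\mu_1,\ldots,\mu_r]$ is any
subdivision of $\eta$ and $y_1\ge\cdots\ge y_r$ in $W$. We call the $y_k$
its {\it labels}. When $i$ is fixed, $y^-$ and $y^+$ denote the smaller and
the larger of $y$ and $s_iy$.

\begin{Lem}\label{Lem:fold}
Let $\pi$ be a folding of $\eta$ with labels $y_1\ge\cdots\ge y_r$, and let
$i\in I$.
\begin{enumerate}
\item If $\f_i\pi\ne0$, then it is a folding of $\eta$.
\item $\cP_i\pi$ is a folding of $\eta$ with first label $y_1^-$. Its last
label is $y_r$ or $y_r^-$, and is $y_r$ if $d>0$.
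\item $m\pi\in\bB(m\eta)$ for all sufficiently divisible $m$.
\end{enumerate}
\end{Lem}

\begin{proof}
The maps $y\mapsto y^\pm$ preserve the Bruhat order. If the slope of $H$ on
the $k$th segment is positive, then $y_k=y_k^-$. If it is negative, then
$y_k=y_k^+$. If it is zero, then $y_k^\pm\mu_k=y_k\mu_k$. For each of the
two closed sets $Z$ below, subdivide so that every segment either lies in
$Z$ or has interior disjoint from $Z$.

(1) Let $Z=\{t\mid H(t)=\min_{t'\ge t}H(t')\le1-c\}$. The segments in $Z$
have slope $\ge0$, and $\f_i$ reflects them and keeps the others. Replace
their labels by $y_k^+$. The order of the labels can fail only if segment
$k+1$ is in $Z$ and segment $k$ is not. Then segment $k$ ends in $Z$, so it
has negative slope, and $y_k=y_k^+\ge y_{k+1}^+$.

(2) Let $Z=\{t\mid H(t)=\min_{t'\le t}H(t')\}$. The segments in $Z$ have
slope $\le0$, and $\cP_i$ reflects them and keeps the others. Replace their
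labels by $y_k^-$. A segment which starts in $Z$ and does not lie in $Z$
has positive slope, so its label $y$ satisfies $y=y^-$. Hence the new
labels decrease, and the first is $y_1^-$. If $d>0$, the last segment is
not in $Z$.

(3) Use induction on $\ell(y_1)$. If $y_1=\id$, then $\pi=\eta$. Otherwise
choose $i$ with $s_iy_1<y_1$, and use (2) and
$m\pi=\f_i^{mc}(m\cP_i\pi)$.
\end{proof}

\begin{Def}\label{Def:chain}
Let $\eta$ be a monotone path on $[0,1]$ with $\eta(1)=\lambda\in P^+$. A
{\it chain} is a datum
$$\bc=(\id=w_0\lessdot w_1\lessdot\cdots\lessdot w_s;\quad
1=t_0\ge t_1\ge\cdots\ge t_s\ge t_{s+1}=0)$$
with $t_j\in\Q$. Let $\pi_\bc$ be the folding of $\eta$ with label $w_j$ on
$[t_{j+1},t_j]$. Define positive real roots $\beta_j$ and numbers
$n_j\in\Q_{\ge0}$ by
$$w_j=s_{\beta_j}w_{j-1},\qquad
n_j=\la\beta_j^\vee,w_{j-1}\eta(t_j)\ra\qquad(1\le j\le s).$$
The chain is {\it integral} if all its {\it multiplicities} $n_j$ are
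integers.
\end{Def}

The path $\pi_\bc$ ends at $\lambda-\sum_jn_j\beta_j$. By refining the
labels to a saturated chain, we see that every folding, and so every
element of $\bB(\eta)$, is of the form $\pi_\bc$.

\begin{Exa}\label{Ex:models}\
\begin{enumerate}
\item $\bB([\lambda])$ is the set of LS paths of shape $\lambda$
\cite{Li1}. Here $n_j=t_j\la\beta_j^\vee,w_{j-1}\lambda\ra$.
\item Let $\eta=[\lambda_1,\ldots,\lambda_r]$ with $\lambda_k\in P^+$. Then
$\bB(\eta)$ is the highest component of
$B(\lambda_1)\otimes\cdots\otimes B(\lambda_r)$, each factor being realized
by LS paths. We call its elements $T=\pi_1*\cdots*\pi_r$ {\it tableaux},
and the $\pi_k$ their {\it columns}. Semistandard tableaux and
Kashiwara-Nakashima tableaux, with the columns read from right to left, are
of this kind.
\end{enumerate}
\end{Exa}

\section{Khovanov-Lauda-Rouquier algebras of symmetrizable type}
\label{Sec:KLR}

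Fix a field $\mathbf k$ and an invariant form with
$(\alpha_i|\alpha_i)\in2\Z_{>0}$. Put $\cQ_{ii}=0$. For $i\ne j$ choose
$\cQ_{ij}(u,v)=\cQ_{ji}(v,u)\in\mathbf k[u,v]$, homogeneous of degree
$-2(\alpha_i|\alpha_j)$ for $\deg u=(\alpha_i|\alpha_i)$ and
$\deg v=(\alpha_j|\alpha_j)$, in which $u^{-a_{ij}}$ has a nonzero
coefficient. For $\alpha\in Q^+$ of height $l$, the algebra $R(\alpha)$ is
generated by orthogonal idempotents $1_\bi$ with sum $1$, indexed by the
words $\bi=i_1\cdots i_l$ of weight $\alpha$, by elements $x_1,\ldots,x_l$
commuting with each other and with the $1_\bi$, and by
$\tau_1,\ldots,\tau_{l-1}$. Writing $s_t$ here for the transposition
$(t,t+1)$, the remaining relations are
\begin{align*}
&\tau_t1_\bi=1_{s_t\bi}\tau_t,\qquad
\tau_t\tau_k=\tau_k\tau_t\ \ (|t-k|>1),\qquad
\tau_t^21_\bi=\cQ_{i_ti_{t+1}}(x_t,x_{t+1})1_\bi,\\
&(\tau_tx_k-x_{s_t(k)}\tau_t)1_\bi
=\delta_{i_t,i_{t+1}}(\delta_{k,t+1}-\delta_{k,t})1_\bi,\\
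&(\tau_{t+1}\tau_t\tau_{t+1}-\tau_t\tau_{t+1}\tau_t)1_\bi
=\delta_{i_t,i_{t+2}}
\frac{\cQ_{i_ti_{t+1}}(x_t,x_{t+1})-\cQ_{i_ti_{t+1}}(x_{t+2},x_{t+1})}
{x_t-x_{t+2}}1_\bi.
\end{align*}
It is graded by $\deg x_k1_\bi=(\alpha_{i_k}|\alpha_{i_k})$ and
$\deg\tau_t1_\bi=-(\alpha_{i_t}|\alpha_{i_{t+1}})$. The cyclotomic quotient
$R^\lambda(\alpha)$ is defined by the relations
$x_1^{\la h_{i_1},\lambda\ra}1_\bi=0$.

Modules are finite dimensional and graded, maps are homogeneous, and
grading shifts are ignored. For an $R(\alpha)$-module $X$ we put
$|X|=\alpha$. The {\it words} of $X$ are the $\bi$ with $1_\bi X\ne0$, and
its {\it character} is $\sum_\bi(\dim1_\bi X)\,\bi$. Induction and
restriction for $R(\gamma_1)\otimes\cdots\otimes R(\gamma_k)\subset
R(\sum\gamma_j)$ are exact. We write $M\circ N=\ind(M\boxtimes N)$,
$\res_\gamma X=\res_{\gamma,|X|-\gamma}X$ and
$$\Pre(X)=\{\gamma\in Q^+\mid\res_\gamma X\ne0\}.$$
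Thus $\Pre(X)$ is the set of weights of prefixes of words of $X$. Let
$\one$ be the trivial $R(0)$-module, and let $L(i^a)=L(i)^{\circ a}$ be the
irreducible $R(a\alpha_i)$-module, of dimension $a!$. For $L$ irreducible,
$\f_iL=\hd(L\circ L(i))$, and $\ep_i(L)$ is the largest $a$ such that a
word of $L$ ends in $i^a$. The starred operators are defined in the same
way at the left end.

We use the following standard results; see \cite[\S1.2]{KKOP} for the
present generality.
\begin{enumerate}
\item[(K1)] Irreducible modules are absolutely irreducible, and their
characters are linearly independent. The character of $M\circ N$ is the
shuffle product of those of $M$ and $N$ \cite{KL1,KL2}. The functors $\ind$
and $\coind$ are left and right adjoint to $\res$, and
$N\circ M\cong\coind(M\boxtimes N)$ \cite[Theorem 2.2]{LV}.
\item[(K2)] If $L$ is irreducible and $a=\ep_i(L)$, then
$\res_{|L|-a\alpha_i}L\cong\e_i^aL\boxtimes L(i^a)$. The same holds at the
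left end \cite[\S3.2]{KL1}.
\item[(K3)] $\fB(\infty)\cong B(\infty)$, and
$L\mapsto\e_i^{*a}L\otimes b_i(-a)$ with $a=\ep_i^*(L)$ is Kashiwara's
strict embedding into $\fB(\infty)\otimes B_i$. One has $L\in\fB(\lambda)$
if and only if $\ep_i^*(L)\le\la h_i,\lambda\ra$ for all $i$. With the
induced operators, $\fB(\lambda)\cong B(\lambda)$ and
$\varphi_i^\lambda(L)=\ep_i(L)+\la h_i,\lambda-|L|\ra$
\cite[\S\S2,\,7]{LV}.
\item[(K4)] The number $\jump_i(L)=\ep_i(L)+\ep_i^*(L)-\la h_i,|L|\ra$ is
nonnegative. If it is zero, then $L\circ L(i)\cong L(i)\circ L$
\cite[\S6]{LV}.
\item[(K5)] The complexified Grothendieck group of $R^\lambda$-modules is
the $\g$-module $V(\lambda)$, where the Chevalley generator $e_i$ acts by
the restriction which removes a final letter $i$ \cite[Theorem 6.2]{KK}. We
write $v_M$ for the class of $M$.
\end{enumerate}

For $m\ge1$, Kashiwara \cite{Kas} constructed an injection $S_m$ of
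$\fB(\infty)\cong B(\infty)$ into itself which fixes $\one$, multiplies the
weight and all $\ep_j$ by $m$, and satisfies $S_m\f_j=\f_j^mS_m$. By the
tensor product rule, the map $L\otimes b_i(n)\mapsto S_mL\otimes b_i(mn)$
also turns $\f_j$ into $\f_j^m$. It therefore corresponds to $S_m$ under
the embedding in (K3), which means that
\begin{equation}\label{Eq:Sstar}
\ep_i^*(S_mL)=ma,\qquad \e_i^{*ma}S_mL=S_m\e_i^{*a}L
\qquad(a=\ep_i^*(L)).
\end{equation}

\begin{Lem}\label{Lem:head}
Suppose that $E=\res_{\gamma_1,\ldots,\gamma_k}X$ is irreducible and
generates $X$. Then $\hd X$ is irreducible. It has restriction $E$, and all
other composition factors of $X$ have restriction zero.
\end{Lem}

\begin{proof}
Every proper submodule has restriction zero, hence so does the sum of all
of them.
\end{proof}

Let $\tau[p,q]=(\tau_q\cdots\tau_{p+q-1})\cdots(\tau_2\cdots\tau_{p+1})
(\tau_1\cdots\tau_p)$. It carries the strands $p+1,\ldots,p+q$ across the
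first $p$ strands, and equals $1$ if $pq=0$. A pair $(M,N)$ is
{\it unmixed} if no nonzero $\gamma\in\Pre(N)$ satisfies
$|M|-\gamma\in\Pre(M)$. The next lemma is well known; compare \cite{TW}.

\begin{Lem}\label{Lem:unmixed}
If $(M,N)$ is unmixed, then $\res_{|M|}(M\circ N)=M\boxtimes N$. If
moreover $M$ and $N$ are irreducible, then $M\diamond N:=\hd(M\circ N)$ is
irreducible, has the same restriction, and is the image of a homomorphism
$$M\circ N\to N\circ M,\qquad
u\otimes v\mapsto\tau[\HT|N|,\HT|M|](v\otimes u).$$
\end{Lem}

\begin{proof}
A shuffle of a word of $M$ with a word of $N$ has a prefix of weight $|M|$
only if the whole word of $M$ comes first. With Lemma~\ref{Lem:head}, this
gives all but the last claim. For the same reason, the Mackey filtration
\cite[Proposition 2.18]{KL1} of $\res_{|M|}(N\circ M)$ has just one nonzero
layer, so the displayed formula is an isomorphism
$M\boxtimes N\to\res_{|M|}(N\circ M)$. Adjunction gives the homomorphism.
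Every nonzero submodule of $N\circ M\cong\coind(M\boxtimes N)$ has nonzero
$\res_{|M|}$, and so contains the image. Hence the image is irreducible.
\end{proof}

\section{Root modules and the Bruhat order}\label{Sec:root}

The results of this section are essentially contained in \cite{TW,KKOP}.
We give short proofs, because we need their compatibility with $S_m$.

For $w\in W$, write $\gamma\preceq_w\gamma'$ if $\gamma'-\gamma\in wQ^+$.
The {\it $w$-vertex} of a module $X$ is the least element of $\Pre(X)$ for
$\preceq_w$, if there is one. By (K1), $w$-vertices add under $\circ$. Let
$\cT_w$ be the set of irreducible $M$ with $w$-vertex $|M|$, and $\cF_w$
the set of irreducible $N$ with $w$-vertex $0$. Such a pair $(M,N)$ is
unmixed, and $M\diamond N$ has $w$-vertex $|M|$.

Conversely, let $L$ be irreducible with $w$-vertex $\gamma$, and let
$M\boxtimes N$ be an irreducible submodule of $\res_\gamma L$. Both
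$\Pre(M)$ and $\gamma+\Pre(N)$ lie in $\Pre(L)$, so $M\in\cT_w$ and
$N\in\cF_w$. Writing $L_w=M$ and $L^w=N$, we obtain
$$L\cong L_w\diamond L^w,\qquad\res_\gamma L\cong L_w\boxtimes L^w.$$
The same inclusions show that $L\in\cF_u$ implies $L_w\in\cF_u$, and that
$L\in\cT_u$ implies $L^w\in\cT_u$. Note also that $\ep_i$ vanishes on
$\cT_w$ if $s_iw>w$, and $\ep_i^*$ vanishes on $\cF_w$ if $s_iw<w$.

The map in the next lemma is Saito's reflection \cite{Sai}. It lifts to a
functor \cite{Kato,KKOP2,Mur}, but characters suffice here.

\begin{Lem}\label{Lem:Saito}
There is a bijection $\sT_i$ from the irreducible modules with $\ep_i=0$
onto those with $\ep_i^*=0$, such that $|\sT_iL|=s_i|L|$ and the following
hold.
\begin{enumerate}
\item Let $a\ge\ep_i^*(L)$, $c=a-\la h_i,|L|\ra$ and $K=\f_i^cL$. Then
$\ep_i^*(K)=a$ and $\e_i^{*a}K\cong\sT_iL$.
\item $S_m\sT_i=\sT_iS_m$. If $L^{\circ n}$ is irreducible, then
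$\sT_i(L^{\circ n})\cong(\sT_iL)^{\circ n}$.
\item Let $w=s_iv>v$. Then $L$ has $v$-vertex $\gamma$ if and only if
$\sT_iL$ has $w$-vertex $s_i\gamma$. In that case
$(\sT_iL)_w\cong\sT_i(L_v)$ and $(\sT_iL)^w\cong\sT_i(L^v)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $U$ be the enveloping algebra of the positive part of $\g$, and $U'$
that of $\bigoplus_{\alpha>0,\,\alpha\ne\alpha_i}\g_\alpha$. Then
$U=\bigoplus_kU'e_i^k=\bigoplus_ke_i^kU'$. By (K5), a module $M$ defines a
linear form $\chi_M$ on $U$ with
$\chi_M(e_{i_1}\cdots e_{i_l})=\dim1_\bi M$, and $xv_M=\chi_M(x)v_\one$ if
$M$ is an $R^\lambda$-module and $x$ has weight $|M|$. If no word of $M$
ends (resp.\ begins) with $i$, then $\chi_M$ kills $Ue_i$ (resp.\ $e_iU$),
and is determined by its values on $U'$. The operator
$\sigma=\exp(f_i)\exp(-e_i)\exp(f_i)$ acts on $V(\lambda)$, and acts
compatibly on $U'$ by a Hopf algebra automorphism.

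Let $a,c,K$ be as in (1). Choose $\lambda$ with $\la h_i,\lambda\ra=a$ and
$L\in\fB(\lambda)$. Then $c=\varphi_i^\lambda(L)\ge0$, so
$K\in\fB(\lambda)$. We have $e_iv_L=0$, and $e_i^{(c)}v_K=v_L$ by (K2).
Since $e_i^{(c)}$ is injective where $h_i$ acts by $-c$, it follows that
$v_K=f_i^{(c)}v_L=\sigma v_L$. For $x\in U'$ of weight $|L|$ we get
$\sigma(x)v_K=\chi_L(x)f_i^{(a)}v_\one$, that is,
$\chi_K(e_i^{(a)}\sigma(x))=\chi_L(x)$. Hence $\ep_i^*(K)\ge a$, with
equality because $K\in\fB(\lambda)$. By (K2), the module $L'=\e_i^{*a}K$
satisfies
\begin{equation}\label{Eq:sigma}
\chi_{L'}(\sigma(x))=\chi_L(x)\qquad(x\in U').
\end{equation}
Thus $\sT_iL:=L'$ does not depend on $a$, and $\sT_i$ is injective. The
automorphism of $R(\alpha)$ reversing the words shows that the conditions
$\ep_i=0$ and $\ep_i^*=0$ select the same finite number $n(\alpha)$ of
irreducible modules. So $n(\alpha)\le n(s_i\alpha)\le n(\alpha)$, and
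$\sT_i$ is bijective. This proves (1). The first part of (2) follows from
(1) and \eqref{Eq:Sstar}. The second follows from \eqref{Eq:sigma} and
(K1), since the shuffle product is dual to the coproduct of $U$.

For (3), let $\Pre'(M)$ be the set of $\gamma$ such that $\chi_M(xy)\ne0$
for some $x,y\in U'$ with $x$ of weight $\gamma$. By \eqref{Eq:sigma},
$\Pre'(L')=s_i\Pre'(L)$. If $\gamma\in\Pre(L)$, then $\chi_L(xe_i^ky)\ne0$
for some $x\in U'$ of weight $\gamma-k\alpha_i$ and some $y\in U$, and we
may replace $e_i^ky$ by its component in $U'$ modulo $Ue_i$. Together with
the mirror argument, this gives
\begin{align*}
\Pre'(L)&\subset\Pre(L)\subset\Pre'(L)+\Z_{\ge0}\alpha_i,\\
\Pre'(L')&\subset\Pre(L')\subset\Pre'(L')-\Z_{\ge0}\alpha_i.
\end{align*}
As $0\preceq_v\alpha_i$ and $0\preceq_w-\alpha_i$, the two vertices can be
computed from $\Pre'$. Since $s_i$ carries $\preceq_v$ to $\preceq_w$, the
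first claim follows. Now $\ep_i$ vanishes on $L_v$ and $L^v$, and $\ep_i^*$
vanishes on $(L')_w$ and $(L')^w$. Applying \eqref{Eq:sigma} to $xy$, with
$x,y\in U'$ and $x$ of weight $\gamma$, we find
$$\chi_{(L')_w}(\sigma(x))\,\chi_{(L')^w}(\sigma(y))
=\chi_{L_v}(x)\,\chi_{L^v}(y).$$
The second claim follows from \eqref{Eq:sigma} and (K1).
\end{proof}

\begin{Prop}\label{Prop:vertex}
Every irreducible module $L$ has a $w$-vertex for every $w\in W$, and
$$(S_mL)_w\cong S_m(L_w),\qquad(S_mL)^w\cong S_m(L^w).$$
In particular, $L$ lies in $\cF_w$ (resp.\ $\cT_w$) if and only if $S_mL$
does.
\end{Prop}

\begin{proof}
We use induction on $\ell(w)$, the case $w=\id$ being clear. Let
$w=s_iv>v$, $a=\ep_i^*(L)$ and $\e_i^{*a}L=\sT_iK$, so that
$L\cong L(i^a)\diamond\sT_iK$. By Lemma~\ref{Lem:Saito}(3),
$L(i^a)\circ\sT_iK$ has $w$-vertex $\gamma=a\alpha_i+s_i|K_v|$, and
$L(i^a)\boxtimes\sT_i(K_v)\boxtimes\sT_i(K^v)$ is a restriction of $L$.
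Hence $L$ has $w$-vertex $\gamma$, and
\begin{equation}\label{Eq:recursion}
L_w\cong L(i^a)\diamond\sT_i(K_v),\qquad L^w\cong\sT_i(K^v).
\end{equation}
Each operation used here is compatible with $S_m$, by \eqref{Eq:Sstar},
Lemma~\ref{Lem:Saito}(2) and the induction hypothesis.
\end{proof}

\begin{Prop}\label{Prop:root}
Let $w\lessdot w'=s_\beta w$ with $\beta>0$. There is a unique irreducible
$R(\beta)$-module $C=C(w,w')$ in $\cF_w\cap\cT_{w'}$. All its powers are
irreducible, and
$$\cF_w\cap\cT_{w'}=\{C^{\circ n}\mid n\ge0\},\qquad
S_m(C^{\circ n})\cong C^{\circ mn}.$$
If $w'=s_{i_1}\cdots s_{i_l}$ is reduced and $w$ is obtained by omitting
$s_{i_k}$, then $C\cong\sT_{i_1}\cdots\sT_{i_{k-1}}L(i_k)$.
\end{Prop}

\begin{proof}
We determine $\cF_w\cap\cT_{w'}$ by induction on $k$. The formula for $S_m$
then follows from Proposition~\ref{Prop:vertex} by comparing weights. Put
$i=i_1$.

Let $k=1$. The modules $L(i^n)$ lie in $\cF_w\cap\cT_{w'}$. Take any $L$ in
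this set, and write $\e_i^{*a}L=\sT_iK$ with $a=\ep_i^*(L)$. Since
$L^{w'}=\one$, \eqref{Eq:recursion} gives $K\in\cT_w$, so $|K|\preceq_w0$.
On the other hand,
$$|K|=s_i(|L|-a\alpha_i)
=\bigl(|L|-\ep_i(L)\alpha_i\bigr)+\jump_i(L)\,\alpha_i\succeq_w0,$$
because the first summand lies in $\Pre(L)$. Hence $K=\one$ and
$L=L(i^a)$.

Let $k>1$. Then $s_iw\lessdot s_iw'$ are shorter than $w,w'$ respectively,
and $\ep_i$ vanishes on $\cT_{s_iw'}$, while $\ep_i^*$ vanishes on $\cF_w$.
By Lemma~\ref{Lem:Saito}(3), $\sT_i$ is a bijection from
$\cF_{s_iw}\cap\cT_{s_iw'}$ onto $\cF_w\cap\cT_{w'}$. It preserves powers
by Lemma~\ref{Lem:Saito}(2).
\end{proof}

We call $C(w,w')$ the {\it root module} of the cover. It is the usual
cuspidal module for the $k$th root of the reduced word, and is a
determinantial module in the sense of \cite{KKOP}, up to reversal of words.
For example, $C(w,s_iw)=L(i)$. By \eqref{Eq:sigma}, its character does not
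depend on $\mathbf k$ or on the $\cQ_{ij}$.

\section{Irreducible $R^\lambda$-modules and Lakshmibai-Seshadri paths}
\label{Sec:main}

Let $\bc$ be an integral chain, with the notation of
Definition~\ref{Def:chain}. Put
\begin{gather*}
C_j=C(w_{j-1},w_j),\qquad M_j=C_j^{\circ n_j},\qquad
\res_\bc=\res_{n_1\beta_1,\ldots,n_s\beta_s},\\
\nabla_\bc=M_1\boxtimes\cdots\boxtimes M_s,\qquad
{}^t\nabla_\bc=M_s\boxtimes\cdots\boxtimes M_1.
\end{gather*}
With $q_j=n_j\HT\beta_j$ and $p_j=q_{j+1}+\cdots+q_s$, define
$$\tau_\bc=\tau[p_1,q_1]\,\tau[p_2,q_2]\cdots\tau[p_{s-1},q_{s-1}].$$
Finally, let $G_j$ be the submodule of $Y_j=M_{j+1}\circ\cdots\circ M_s$
generated by the subspaces $\res_\gamma Y_j$ with $\gamma\notin w_jQ^+$,
and set
$$\Delta_\bc=\ind\nabla_\bc\Big/\sum_{j=1}^{s-1}
M_1\circ\cdots\circ M_j\circ G_j.$$

We compare these objects with the abstract isomorphism
$\pi\mapsto L_\pi$ from $\bB(\eta)$ to $\fB(\lambda)$, which sends
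$\f_{i_1}\cdots\f_{i_k}\eta$ to $\f_{i_1}\cdots\f_{i_k}\one$. It satisfies
$L_{m\pi}=S_mL_\pi$.

For $\mu\in P^+$, let $D(w\mu)$ be the unique element of $\fB(\mu)$ with
$|D(w\mu)|=\mu-w\mu$, and put
$$\fB^w(\mu)=\{L\in\fB(\mu)\mid\mu-w\mu\in\Pre(L)\}.$$
If $L\in\fB(\mu)$ and $\gamma\in\Pre(L)$, then $R^\mu(\gamma)\ne0$. So
$\mu-\gamma$ is a weight of $V(\mu)$, and $\mu-w\mu\preceq_w\gamma$. Hence
\begin{equation}\label{Eq:extremal}
\res_{\mu-w\mu}L\cong D(w\mu)\boxtimes L^w\qquad(L\in\fB^w(\mu)).
\end{equation}
In particular $D(w\mu)\in\cT_w$. In finite type, the condition defining
$\fB^w(\mu)$ is related to the description of opposite Demazure crystals
in \cite{NS}.

\begin{Lem}\label{Lem:step}
Let $K\in\fB^v(\mu)$, and suppose that $L=\f_i^cK$ lies in $\fB(\mu)$.
\begin{enumerate}
\item $L\in\fB^v(\mu)$ and $L^v\cong\f_i^c(K^v)$.
\item If $w=s_iv>v$, $\ep_i(K)=0$ and $c=\varphi_i^\mu(K)$, then
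$L\in\fB^w(\mu)$ and $L^w\cong\sT_i(K^v)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We may assume $c=1$. Then $K\boxtimes L(i)$ embeds in $\res_{|K|}L$, so
$L\in\fB^v(\mu)$. By \eqref{Eq:extremal}, $K^v\boxtimes L(i)$ embeds in a
restriction of $L^v$. Thus $L^v$ is a quotient of $K^v\circ L(i)$.

(2) Put $N=K^v$ and $a=\la h_i,v\mu\ra\ge0$. Then $\ep_i(N)=0$ and
$c=a-\la h_i,|N|\ra$. As $v\mu-\ep_i^*(N)\alpha_i$ is a weight of $V(\mu)$,
we have $\ep_i^*(N)\le a$. By (1) and Lemma~\ref{Lem:Saito}(1),
$\res_{a\alpha_i}L^v\cong L(i^a)\boxtimes\sT_iN$. Since
$\mu-v\mu+a\alpha_i=\mu-w\mu$, the claim follows from \eqref{Eq:extremal}.
\end{proof}

The next proposition is the heart of the proof. It says that $(L_\pi)^w$
does not change when $\pi$ is prolonged with label $w$.

\begin{Prop}\label{Prop:key}
Let $\pi=[y_1\mu_1,\ldots,y_r\mu_r]$ be a folding, and let
$\mu=\sum_k\mu_k$. Let $w\le y_r$, $\nu\in P_\Q^+$ and $\pi'=\pi*[w\nu]$.
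For all sufficiently divisible $m$,
$$L_{m\pi}\in\fB^w(m\mu),\qquad L_{m\pi'}\in\fB^w(m\mu+m\nu),\qquad
(L_{m\pi})^w\cong(L_{m\pi'})^w.$$
\end{Prop}

\begin{proof}
The modules are defined by Lemma~\ref{Lem:fold}(3). We use induction on
$\ell(y_1)$. If $y_1=\id$, then $w=\id$ and both modules are $\one$.
Otherwise choose $i$ with $s_iy_1<y_1$. Let $c,d$ be the numbers
\eqref{Eq:H} for $\pi$, and put $b=\la h_i,w\nu\ra$. By
Lemma~\ref{Lem:fold}(2), the induction hypothesis applies to the folding
$\pi^0=\cP_i\pi$. Let $y$ be its last label, and put $K=L_{m\pi^0}$ and
$K'=L_{m\cP_i\pi'}$. Note that $\ep_i(K)=\ep_i(K')=0$.

{\it Case 1: either $s_iw>w$, or $d>0$ and $d+b\ge0$.} In the first
situation $w=w^-\le y_r^-\le y$ and $b\ge0$. In the second, $y=y_r$. So in
both we have $w\le y$ and $d+b\ge0$, and the new segment does not lower the
minimum of $H$. Therefore
$$\cP_i\pi'=\pi^0*[w\nu],\qquad L_{m\pi}=\f_i^{mc}K,\qquad
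L_{m\pi'}=\f_i^{mc}K'.$$
The induction hypothesis for $(\pi^0,w,\nu)$ and Lemma~\ref{Lem:step}(1)
give the claim.

{\it Case 2: $s_iw<w$ and $d=0$.} Put $v=s_iw$. Then
$v=w^-\le y_r^-\le y$ and $b\le0$, so $\cP_i\pi'=\pi^0*[v\nu]$. For both
$\pi$ and $\pi'$, the minimum of $H$ is attained at the end point. Hence
$L_{m\pi}$ and $L_{m\pi'}$ are obtained from $K$ and $K'$ by the maximal
powers of $\f_i$ in their respective crystals. By the induction hypothesis
for $(\pi^0,v,\nu)$, Lemma~\ref{Lem:step}(2) applies to both, and
$$(L_{m\pi})^w\cong\sT_i(K^v)\cong\sT_i((K')^v)\cong(L_{m\pi'})^w.$$

{\it Case 3: $s_iw<w$, $d>0$ and $d+b<0$.} Put $\nu_1=-(d/b)\nu$. Apply
Case 1 to $(\pi,w,\nu_1)$, and then Case 2 to
$(\pi*[w\nu_1],w,\nu-\nu_1)$.
\end{proof}

We come to the main result. For LS paths, its first part is known from the
theory of the path model \cite{Li1}.

\begin{Thm}\label{Thm:main}
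Let $\eta$ be a monotone path ending at $\lambda\in P^+$.
\begin{enumerate}
\item For a chain $\bc$, one has $\pi_\bc\in\bB(\eta)$ if and only if $\bc$
is integral.
\item If $\bc$ is integral, there is a homomorphism
$$\br_\bc:\ind\nabla_\bc\to\ind{}^t\nabla_\bc,\qquad
u_1\otimes\cdots\otimes u_s\mapsto\tau_\bc(u_s\otimes\cdots\otimes u_1).$$
Its image is an irreducible $R^\lambda$-module, and
$$\res_\bc(\im\br_\bc)\cong\nabla_\bc,\qquad
\im\br_\bc\cong\hd\Delta_\bc.$$
\item The module $\im\br_\bc$ depends only on $\pi_\bc$, and the map
$$\Phi_\eta:\bB(\eta)\to\fB(\lambda),\qquad\pi_\bc\mapsto\im\br_\bc,$$
is a crystal isomorphism.
\end{enumerate}
\end{Thm}

\begin{proof}
{\it Step 1: the dilated path.} Let $\bc$ be any chain and $\pi=\pi_\bc$.
Let $\pi_{s+1}$ be the zero segment with label $w_s$. For $0\le j\le s$,
let $\pi_j$ be the restriction of $\pi$ to $[0,t_j]$. We regard it as
obtained from $\pi_{j+1}$ by appending segments, possibly zero, with label
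$w_j$. Take $m$ sufficiently divisible, and put $K_j=L_{m\pi_j}$ and
$\mu_j=m\eta(t_j)$. By Proposition~\ref{Prop:key},
$$K_j\in\fB^{w_j}(\mu_j),\qquad K_{j+1}\in\fB^{w_j}(\mu_{j+1}),\qquad
\widetilde N_j:=(K_j)^{w_j}\cong(K_{j+1})^{w_j}.$$
In particular $\widetilde N_0=L_{m\pi}$ and $\widetilde N_s=\one$.

Fix $j\ge1$. The same proposition shows that
$D=D(w_j\mu_j)=L_{[w_j\mu_j]}$ lies in $\fB^{w_{j-1}}(\mu_j)$. The module
$D^{w_{j-1}}$ lies in $\cF_{w_{j-1}}\cap\cT_{w_j}$ and has weight
$w_{j-1}\mu_j-w_j\mu_j=mn_j\beta_j$, so it is $C_j^{\circ mn_j}$ by
Proposition~\ref{Prop:root}. Restrict $K_j$ at the two weights
$\mu_j-w_{j-1}\mu_j$ and $\mu_j-w_j\mu_j$, in either order. By
\eqref{Eq:extremal},
$$D(w_{j-1}\mu_j)\boxtimes\res_{mn_j\beta_j}\widetilde N_{j-1}\cong
D(w_{j-1}\mu_j)\boxtimes C_j^{\circ mn_j}\boxtimes\widetilde N_j.$$
Consequently
\begin{equation}\label{Eq:dilated}
\widetilde N_{j-1}\cong C_j^{\circ mn_j}\diamond\widetilde N_j,\qquad
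C_j^{\circ mn_j}\in\cT_{w_j},\qquad\widetilde N_j\in\cF_{w_j}.
\end{equation}

{\it Step 2: removing the dilation.} Suppose that $\pi\in\bB(\eta)$. Put
$N_0=L_\pi$ and $N_j=(N_{j-1})^{w_j}$. By Proposition~\ref{Prop:vertex} and
\eqref{Eq:dilated}, $S_mN_j\cong\widetilde N_j$, and $(N_{j-1})_{w_j}$ has
weight $n_j\beta_j$. The latter module lies in
$\cF_{w_{j-1}}\cap\cT_{w_j}$. By Proposition~\ref{Prop:root}, $n_j$ is an
integer, and
\begin{equation}\label{Eq:N}
N_0=L_\pi,\qquad N_{j-1}\cong M_j\diamond N_j,\qquad N_j\in\cF_{w_j},
\qquad N_s=\one.
\end{equation}

Conversely, suppose that $\bc$ is integral, and put $N_s=\one$. If
$S_mN_j\cong\widetilde N_j$, then $N_j\in\cF_{w_j}$ by
Proposition~\ref{Prop:vertex}. So $N_{j-1}=M_j\diamond N_j$ is defined, and
$S_mN_{j-1}\cong\widetilde N_{j-1}$ by Propositions \ref{Prop:vertex} and
\ref{Prop:root} and \eqref{Eq:dilated}. We arrive at $N_0$ with
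$S_mN_0\cong L_{m\pi}\in\fB(m\lambda)$. By \eqref{Eq:Sstar} and (K3),
$N_0\in\fB(\lambda)$, say $N_0=L_{\pi'}$ with $\pi'\in\bB(\eta)$. Then
$m\pi'=m\pi$, so $\pi\in\bB(\eta)$. This proves (1).

{\it Step 3: the intertwiner.} Let $\bc$ be integral, so that \eqref{Eq:N}
holds. We construct maps $\br_j:Y_j\to M_s\circ\cdots\circ M_{j+1}$ with
image $N_j$, starting from the identity map $\br_s$ of $\one$. Given
$\br_j$, let $\br_{j-1}$ be the composite
$$M_j\circ Y_j\twoheadrightarrow M_j\circ N_j\longrightarrow N_j\circ M_j
\hookrightarrow M_s\circ\cdots\circ M_{j+1}\circ M_j.$$
The middle arrow is that of Lemma~\ref{Lem:unmixed}, which applies because
$M_j\in\cT_{w_j}$ and $N_j\in\cF_{w_j}$. The image is
$M_j\diamond N_j\cong N_{j-1}$, and
$\br_{j-1}(u_j\otimes z)=\tau[p_j,q_j](\br_j(z)\otimes u_j)$ for
$z\in Y_j$. Hence $\br_0$ is given by the formula for $\br_\bc$, and
$$\im\br_\bc\cong N_0=L_{\pi_\bc}.$$
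This proves (3). Also $\res_\bc N_0\cong\nabla_\bc$, by \eqref{Eq:N} and
Lemma~\ref{Lem:unmixed}.

{\it Step 4: the head.} Put $\Delta_s=\one$, and let $\Delta_{j-1}$ be the
largest quotient of $M_j\circ\Delta_j$ with
$\Pre(\Delta_{j-1})\subset w_{j-1}Q^+$. Then $\Delta_0=\Delta_\bc$, since
$\ind$ is exact. By \eqref{Eq:N} and descending induction, $\Delta_j$ maps
onto $N_j$. Each pair $(M_j,\Delta_j)$ is unmixed, so
$\res_{n_j\beta_j}\Delta_{j-1}$ is a quotient of $M_j\boxtimes\Delta_j$.
Thus $\res_\bc\Delta_\bc$ is a nonzero quotient of the irreducible module
$\nabla_\bc$, and it generates $\Delta_\bc$. Lemma~\ref{Lem:head} gives
$\hd\Delta_\bc\cong N_0$.
\end{proof}

Thus $\Phi_\eta(\pi_\bc)$ is the submodule of $\ind{}^t\nabla_\bc$
generated by the single vector $\tau_\bc(u_s\otimes\cdots\otimes u_1)$, for
any choice of nonzero $u_j\in M_j$. The inverse of $\Phi_\eta$ sends $L$ to
the unique path $\pi_\bc$ for which there is a nonzero map
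$\Delta_\bc\to L$.

\begin{Exa}
Let $\g=\mathfrak{sl}_3$, $\rho=\varpi_1+\varpi_2$ and $\lambda=2\rho$. The
LS path $[s_1s_2s_1\rho,\,s_1\rho]$ comes from two chains, both with
$(t_1,t_2,t_3)=(1,\frac12,\frac12)$:
\begin{align*}
\id\lessdot s_1\lessdot s_1s_2\lessdot s_1s_2s_1,&\qquad
\nabla_\bc=L(1^2)\boxtimes L(21)\boxtimes L(2),\\
\id\lessdot s_1\lessdot s_2s_1\lessdot s_1s_2s_1,&\qquad
\nabla_\bc=L(1^2)\boxtimes L(2^2)\boxtimes L(1).
\end{align*}
Here $L(21)$ is one-dimensional with word $21$. The two intertwiners have
isomorphic images. In the first chain the simple reflections are added on
the right, and the $n_j$ form a Lusztig datum. In the second they are added
on the left, and the $n_j$ form a string datum. A general chain is of
neither kind.
\end{Exa}

\section{Irreducible $R^\lambda$-modules and tableaux}\label{Sec:tableaux}

Let $\eta=[\lambda_1,\ldots,\lambda_r]$ be as in
Example~\ref{Ex:models}(2). For a tableau $T=\pi_1*\cdots*\pi_r$, put
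$$\nabla_T=L_{\pi_r}\boxtimes\cdots\boxtimes L_{\pi_1}.$$
Each factor is given explicitly by Theorem~\ref{Thm:main}. We show that
$\ind\nabla_T$ has head $\Phi_\eta(T)$. This reduction to columns can also
be extracted from the work of Losev and Webster \cite[\S7]{LW}. For
symmetric algebras in characteristic zero, Kim and Park \cite{KiP}
identified the head under the assumption that it is irreducible. We deduce
it directly from Section~\ref{Sec:main}.

\begin{Lem}\label{Lem:count}
If $T=\pi_\bc$, then $\res_\bc\ind\nabla_T\cong\nabla_\bc$, and $L_T$ is a
composition factor of $\ind\nabla_T$.
\end{Lem}

\begin{proof}
Replacing each $t_j$ by the nearest point of the $k$th time interval gives
a chain for $\pi_k$ with the same $w_j$. Its multiplicities $n_{j,k}$
satisfy $\sum_kn_{j,k}=n_j$. Let $N_{j,k}$ be its modules \eqref{Eq:N}, and
put $X_j=N_{j,r}\circ\cdots\circ N_{j,1}$. Since $N_{j-1,k}$ has
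$w_j$-vertex $n_{j,k}\beta_j$, the module $X_{j-1}$ has $w_j$-vertex
$n_j\beta_j$. A prefix of a shuffle has this weight only if it takes weight
$n_{j,k}\beta_j$ from $N_{j-1,k}$ for each $k$. So
$\res_{n_j\beta_j}X_{j-1}$ has the same character as $M_j\boxtimes X_j$.
Iterating and using (K1), we get the first claim.

Suppose that $N_j$ is a composition factor of $X_j$, as it is for $j=s$.
Then $M_j\boxtimes N_j$ occurs in the restriction of some composition
factor $Y$ of $X_{j-1}$. This $Y$ has $w_j$-vertex $n_j\beta_j$, so
$Y\cong M_j\diamond N_j\cong N_{j-1}$. The second claim follows by
descending induction.
\end{proof}

\begin{Lem}\label{Lem:front}
Let $\pi\in\bB([\nu])$ be a folding with first label $\le w$, and let
$\mu\in P^+$. Then $\hat\pi=[w\mu]*\pi$ lies in $\bB([\mu,\nu])$, and every
irreducible quotient $Y$ of $L_\pi\circ D(w\mu)$ is isomorphic to
$L_{\hat\pi}$.
\end{Lem}

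\begin{proof}
This is clear for $w=\id$. Let $w=s_iv>v$, and put $a=\ep_i(\pi)$,
$b=\la h_i,v\mu\ra$ and $\pi^0=\cP_i\pi$. The first label of $\pi^0$ is
$\le v$, so we may assume the lemma for $(\pi^0,v)$. We have
$\cP_i\hat\pi=[v\mu]*\pi^0$ and $\hat\pi=\f_i^{a+b}\cP_i\hat\pi$, which
gives the first claim.

Since $\varphi_i^\mu(D(w\mu))=0$, we have $\jump_i(D(w\mu))=0$, and
$D(w\mu)$ commutes with $L(i)$ by (K4). As $L_\pi=\f_i^aL_{\pi^0}$ and
$D(w\mu)=\f_i^bD(v\mu)$, it follows that $Y$ is a quotient of
$Z\circ L(i^{a+b})$, where $Z=L_{\pi^0}\circ D(v\mu)$. No word of $Z$ ends
with $i$. Hence $\ep_i(Y)=a+b$, and $\e_i^{a+b}Y$ is a quotient of $Z$ by
adjunction and (K2). By induction it is $L_{\cP_i\hat\pi}$, so
$Y\cong L_{\hat\pi}$.
\end{proof}

\begin{Thm}\label{Thm:tableaux}
Let $\lambda=\lambda_1+\cdots+\lambda_r$ with $\lambda_k\in P^+$, and
$\eta=[\lambda_1,\ldots,\lambda_r]$. For every $T\in\bB(\eta)$, the module
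$\hd\ind\nabla_T$ is an irreducible $R^\lambda$-module, and
$T\mapsto\hd\ind\nabla_T$ is the crystal isomorphism $\Phi_\eta$.
\end{Thm}

\begin{proof}
Write $T=\pi_\bc$ and $X=\ind\nabla_T$. By Lemmas \ref{Lem:head} and
\ref{Lem:count}, it suffices to show that $\res_\bc X$ generates $X$. We
use induction on $r$; the case $r=1$ is Theorem~\ref{Thm:main}. Suppose
that $\eta$ reaches $\mu=\lambda-\lambda_r$ at time $a<1$. Choose $k$ with
$t_k>a\ge t_{k+1}$, and put $w=w_k$.

The times $\min(t_j,a)$ give a chain $\bc'$ for
$T'=\pi_1*\cdots*\pi_{r-1}$. Its first $k$ steps form a chain for $[w\mu]$,
and its other multiplicities are $n_{k+1},\ldots,n_s$. By induction,
$X'=\ind\nabla_{T'}$ is generated by $\res_{\bc'}X'$, and hence by the
larger subspace
$$E=\res_{\mu-w\mu,\,n_{k+1}\beta_{k+1},\ldots,n_s\beta_s}X'.$$
By (K1) and (K3), all composition factors of $X'$ lie in $\fB(\mu)$. So
every composition factor of $E$ has first tensor factor $D(w\mu)$, and by
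Theorem~\ref{Thm:main} it stays nonzero on further restriction to $\bc'$.
Since $\res_{\bc'}X'\cong\nabla_{\bc'}$ is irreducible, we conclude that
$E\cong D(w\mu)\boxtimes M_{k+1}\boxtimes\cdots\boxtimes M_s$.

Therefore $X=L_{\pi_r}\circ X'$ is a quotient of
$Z\circ M_{k+1}\circ\cdots\circ M_s$, where $Z=L_{\pi_r}\circ D(w\mu)$. The
first $k$ steps of $\bc$ form a chain for $[w\mu]*\pi_r$, with
multiplicities $n_1,\ldots,n_k$. By Lemma~\ref{Lem:front} and
Theorem~\ref{Thm:main}, no irreducible quotient of $Z$ is killed by
$\res_{n_1\beta_1,\ldots,n_k\beta_k}$. So this restriction generates $Z$,
and $\res_\bc X$ generates $X$.
\end{proof}

In finite type, taking the $\lambda_k$ fundamental, finitely many column
modules serve for all $\lambda$. In type $A_n$, the map $\Phi_\eta$ agrees
with that of \cite{KP}, since $B(\lambda)$ has no nontrivial automorphism.

\section{Irreducible $R$-modules and infinite paths}\label{Sec:infty}

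Let $\rho=\sum_i\varpi_i$ and $\eta(t)=t\rho$ for $0\le t<\infty$. Define
chains as in Definition~\ref{Def:chain}, but with $t_0=\infty$, and let
$\bB(\infty)$ be the set of paths $\pi_\bc$ with $\bc$ integral. Put
$\wt(\pi_\bc)=-\sum_jn_j\beta_j$, $\ep_i=-\min H$ and
$\varphi_i=\ep_i+\la h_i,\wt\ra$. Define $\f_i$ by \eqref{Eq:f}, and let
$\e_i$ be its partial inverse.

\begin{Thm}\label{Thm:infty}
The set $\bB(\infty)$ is a crystal, and
$\Phi_\infty(\pi_\bc)=\im\br_\bc\cong\hd\Delta_\bc$ defines a crystal
isomorphism $\Phi_\infty:\bB(\infty)\to\fB(\infty)$.
\end{Thm}

\begin{proof}
For a positive integer $k$, parametrize $[k\rho]$ by $[0,k]$, and prolong
each path of $\bB([k\rho])$ in the direction $\rho$. By
Theorem~\ref{Thm:main}(1), this makes $\bB(\infty)$ the increasing union of
the sets $\bB([k\rho])$. By (K3), $\fB(\infty)$ is the increasing union of
the sets $\fB(k\rho)$. The map $\br_\bc$ does not depend on $k\ge t_1$, so
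the bijections $\Phi_{[k\rho]}$ combine to a bijection $\Phi_\infty$. For a
fixed path, $H(t)\to\infty$ as $t\to\infty$. Hence $\ep_i$ and $\f_i$ can
be computed on $[0,k]$ for large $k$, and $\Phi_\infty$ preserves them by
Theorem~\ref{Thm:main}(3). It clearly preserves weights.
\end{proof}

An irreducible module $X$ is {\it real} if $X\circ X$ is irreducible. Root
modules are real. In finite type, Proposition~\ref{Prop:root} and the
cuspidal theory show that every irreducible module is the head of a product
of real ones. We finish by showing that this fails in general, however the
real factors are chosen. In particular, $\Delta_\bc$ cannot be replaced by
$\ind\nabla_\bc$ in Theorems \ref{Thm:main} and \ref{Thm:infty}.

Take $\g$ of type $A_1^{(1)}$, $I=\{0,1\}$, $\mathbf k=\C$ and
$\cQ_{01}(u,v)=(u-v)^2$. For each alternating word $\bi$, the defining
relations allow a one-dimensional module $L(\bi)$ with word $\bi$ on which
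all $x_k$ and $\tau_t$ act by zero.

\begin{Prop}\label{Prop:counter}
There are no real irreducible modules $X_1,\ldots,X_r$ such that
$\hd(X_1\circ\cdots\circ X_r)\cong L(0101)$.
\end{Prop}

\begin{proof}
Suppose that there are, and discard the factors $\one$. By adjunction, the
$X_k$ are the modules $L(\bi)$ for a division of $0101$ into consecutive
subwords. If $\bi$ has even length, then $L(\bi)\circ L(\bi)$ has the
proper quotient $L(\bi\bi)$, so $L(\bi)$ is not real.

Consider $\bi=010$. By (K1), $L(010)$ embeds in $L(0)\circ L(01)$. Its
image is the line spanned by $\tau_2\tau_1$ times the generator, since this
is the whole space with word $010$. Hence the composite
$$L(010)\circ L(010)\hookrightarrow L(0)\circ L(01)\circ L(010)
\twoheadrightarrow L(0)\circ L(01010)$$
sends the generator to a nonzero multiple of $\tau_2\tau_1$ times the
generator, which is a basis vector. The source has dimension $20$ and the
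target has dimension $6$, so $L(010)$ is not real. By symmetry, neither is
$L(101)$.

The product must therefore be $X=L(0)\circ L(1)\circ L(0)\circ L(1)$. Let
$L'=L(0^2)\diamond L(1^2)$. On $1_{0011}L'\cong L(0^2)\boxtimes L(1^2)$ we
have $x_2^2=x_3^2=0$, and so $\tau_2^2=-2x_2x_3\ne0$. Thus
$1_{0101}L'\ne0$. This space contains a nonzero vector killed by all the
$x_k$, so $L'$ is a quotient of $X$. As $L'\not\cong L(0101)$, this is a
contradiction.
\end{proof}

The module $X$ is $\ind\nabla_\bc$ for the LS path of shape $\varpi_0$ with
chain $\id\lessdot s_0\lessdot s_1s_0\lessdot s_0s_1s_0\lessdot
s_1s_0s_1s_0$ and times $t_j=1/j$. The intertwiner $\br_\bc$ selects the
summand $L(0101)$ of its head.

\begin{thebibliography}{99}

\bibitem{BKOP} G. Benkart, S.-J. Kang, S.-j. Oh and E. Park,
\emph{Construction of irreducible representations over
Khovanov-Lauda-Rouquier algebras of finite classical type},
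arXiv:1108.1048.

\bibitem{BBO} P. Biane, P. Bougerol and N. O'Connell, \emph{Littelmann
paths and Brownian paths}, Duke Math. J. \textbf{130} (2005).

\bibitem{CFL} R. Chiriv\`i, X. Fang and P. Littelmann, \emph{Seshadri
stratifications and standard monomial theory}, Invent. Math. \textbf{234}
(2023).

\bibitem{EM} A. Evseev and A. Mathas, \emph{Content systems and
deformations of cyclotomic KLR algebras of type $A$ and $C$}, Ann.
Represent. Theory \textbf{1} (2024).

\bibitem{HMM} D. Hill, G. Melvin and D. Mondragon, \emph{Representations of
quiver Hecke algebras via Lyndon bases}, arXiv:0912.2067.

\bibitem{HM} J. Hu and A. Mathas, \emph{Graded cellular bases for the
cyclotomic Khovanov-Lauda-Rouquier algebras of type $A$}, Adv. Math.
\textbf{225} (2010).

\bibitem{Jos} A. Joseph, \emph{Quantum groups and their primitive ideals},
Springer, 1995.

\bibitem{KK} S.-J. Kang and M. Kashiwara, \emph{Categorification of highest
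weight modules via Khovanov-Lauda-Rouquier algebras}, Invent. Math.
\textbf{190} (2012).

\bibitem{KP} S.-J. Kang and E. Park, \emph{Irreducible modules over
Khovanov-Lauda-Rouquier algebras of type $A_n$ and semistandard tableaux},
J. Algebra \textbf{339} (2011).

\bibitem{Kas} M. Kashiwara, \emph{Similarity of crystal bases}, Contemp.
Math. \textbf{194} (1996).

\bibitem{KKOP} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal
categories associated with strata of flag manifolds}, Adv. Math.
\textbf{328} (2018).

\bibitem{KKOP2} M. Kashiwara, M. Kim, S.-j. Oh and E. Park,
\emph{Reflection functors on quiver Hecke algebras}, arXiv:2506.12681.

\bibitem{KN} M. Kashiwara and T. Nakashima, \emph{Crystal graphs for
representations of the $q$-analogue of classical Lie algebras}, J. Algebra
\textbf{165} (1994).

\bibitem{Kato} S. Kato, \emph{PBW bases and KLR algebras}, arXiv:1203.5254.

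\bibitem{KNS} S. Kato, S. Naito and D. Sagaki, \emph{Polytopal estimate of
Mirkovi\'c-Vilonen polytopes lying in a Demazure crystal}, arXiv:0912.0586.

\bibitem{KL1} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to
categorification of quantum groups I}, Represent. Theory \textbf{13}
(2009).

\bibitem{KL2} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to
categorification of quantum groups II}, Trans. Amer. Math. Soc.
\textbf{363} (2011).

\bibitem{KiP} M. Kim and E. Park, \emph{A remark on convolution products
for quiver Hecke algebras}, arXiv:1804.11056.

\bibitem{Kle} A. Kleshchev, \emph{Cuspidal systems for affine
Khovanov-Lauda-Rouquier algebras}, Math. Z. \textbf{276} (2014).

\bibitem{KR} A. Kleshchev and A. Ram, \emph{Representations of
Khovanov-Lauda-Rouquier algebras and combinatorics of Lyndon words},
arXiv:0909.1984.

\bibitem{LV} A. Lauda and M. Vazirani, \emph{Crystals from categorified
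quantum groups}, Adv. Math. \textbf{228} (2011).

\bibitem{Li1} P. Littelmann, \emph{A Littlewood-Richardson rule for
symmetrizable Kac-Moody algebras}, Invent. Math. \textbf{116} (1994).

\bibitem{Li2} P. Littelmann, \emph{Paths and root operators in
representation theory}, Ann. of Math. \textbf{142} (1995).

\bibitem{Li3} P. Littelmann, \emph{Bases for representations, LS-paths and
Verma flags}, in: A tribute to C.~S.~Seshadri, Birkh\"auser, 2003.

\bibitem{LW} I. Losev and B. Webster, \emph{On uniqueness of tensor
products of irreducible categorifications}, arXiv:1303.1336.

\bibitem{MT} A. Mathas and D. Tubbenhauer, \emph{Cellularity of KLR and
weighted KLRW algebras via crystals}, arXiv:2309.13867.

\bibitem{Mc} P. J. McNamara, \emph{Finite dimensional representations of
Khovanov-Lauda-Rouquier algebras I: finite type}, arXiv:1207.5860.

\bibitem{Mur} H. Murata, \emph{A diagrammatic approach to reflection
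functors}, arXiv:2506.17070.

\bibitem{NS} S. Naito and D. Sagaki, \emph{Mirkovi\'c-Vilonen polytopes
lying in a Demazure crystal and an opposite Demazure crystal},
arXiv:0806.3112.

\bibitem{Rou} R. Rouquier, \emph{$2$-Kac-Moody algebras}, arXiv:0812.5023.

\bibitem{Sai} Y. Saito, \emph{PBW basis of quantized universal enveloping
algebras}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994).

\bibitem{TW} P. Tingley and B. Webster, \emph{Mirkovi\'c-Vilonen polytopes
and Khovanov-Lauda-Rouquier algebras}, Compos. Math. \textbf{152} (2016).

\end{thebibliography}

\end{document}
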